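\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Drawdown and Lundberg-type bounds for random walk, one step at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a random walk with positive drift and adjustment coefficient $\alpha$,
Meilijson bounded from both sides the mean of the highest level reached before
the first drawdown of size $d$. He also dominated this level by an exponential
variable and gave two-sided exponential bounds for the minimum of the walk. His
proof embeds the walk in Brownian motion by a hybrid of the Dubins and
Az\'ema--Yor stopping times.

We prove the same inequalities, with the same hypotheses and constants, by
examining a single step of the walk. The drawdown bounds come from one identity,
one integration and the maximal inequality for nonnegative supermartingales.
The identity also yields a sharper upper bound on the mean, which is always
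finite and is attained by double exponential increments.
\end{abstract}

\section{Introduction}

{\bf The Brownian formulas.} The \emph{drawdown} of a process is its distance
below its running maximum. Take Brownian motion started at $0$, with drift
$\mu>0$ and variance parameter $\sigma^2$, and put $\alpha=2\mu/\sigma^2$. By
Taylor \cite{Taylor}, its maximum up to the first drawdown of size $d$ is
exponentially distributed, with mean
\begin{equation}\label{brownian}
\frac{e^{\alpha d}-1}{\alpha}.
\end{equation}
The depth of its all-time minimum is exponential too, with mean $1/\alpha$.

\medskip\noindent
{\bf Their counterparts for random walk.} Meilijson \cite{Mei} showed that both
facts survive as inequalities for a random walk with increments distributed
like $X$, when $\alpha$ is the \emph{adjustment coefficient}, the positive root
of $E[e^{-\alpha X}]=1$. He couples the walk with a Brownian motion through a
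Skorokhod embedding that combines those of Dubins \cite{Dubins} and Az\'ema \&
Yor \cite{AY}, and then applies Taylor's result. We know of no other proof of his
drawdown bounds.

The proof given here stays in discrete time. Its ingredients have the following
history. The Brownian prototypes of our two supermartingales belong to the
families of Kennedy \cite{Kennedy} and Az\'ema \& Yor \cite{AY}. Exact versions
for simple random walk appear in \cite{Kennedy} and in Fujita, Yagishita \&
Yoshida \cite{FYY}. The drawdown is the CUSUM process of sequential analysis,
whose exponential moments are studied, for instance, by Baron \& Malov
\cite{BM}. Deriving an exponential tail from a maximal inequality is the method
of Kingman \cite{King64}. Two-sided bounds for the minimum go back, in queueing
language, to Kingman \cite{King70} and Ross \cite{Ross}; for that part we repeat
the classical argument and claim no novelty. Our contribution is the estimate
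(\ref{top}) below. It controls the jumps of the running maximum with exactly
Meilijson's constant, and so removes the need for an embedding.

\section{Results}

Let $X\sim F$ satisfy $0<E[X]<\infty$, $P(X<0)>0$, and $E[e^{-\alpha X}]=1$ for
some $\alpha>0$. Write ${\rm ei}_F$ and ${\rm es}_F$ for the essential infimum
and supremum of $X$. The constants of \cite{Mei} are
\begin{equation}\label{constants}
\begin{aligned}
d^+&=\frac1\alpha\sup_{0<x<{\rm es}_F}-\log E[e^{-\alpha(X-x)}\mid X\ge x],\\
d^-&=\frac1\alpha\sup_{{\rm ei}_F<x<0}\log E[e^{\alpha(x-X)}\mid X<x],
\qquad d_0=d^++d^-.
\end{aligned}
\end{equation}
They are positive and may be infinite; a bound involving an infinite constant is
trivially true.

Let $S_0=0$ and $S_n=X_1+\dots+X_n$, with independent increments of law $F$. Fix
$d>0$ and define
\[
H_n=\max_{0\le k\le n}S_k,\quad D_n=H_n-S_n,\quad
\tau=\min\{n:D_n\ge d\},\quad M_d=H_\tau .
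\]
The time $\tau$ is a.s.\ finite: if $P(X<-\varepsilon)>0$ with $\varepsilon>0$,
a run of $\lceil d/\varepsilon\rceil$ increments below $-\varepsilon$ eventually
occurs.

\medskip\noindent
{\bf Theorem} (Meilijson \cite{Mei}). {\em For all $d>0$ and $x>0$,}
\begin{gather}
\frac{e^{\alpha d}-1}{\alpha}\le E[M_d]\le\frac{e^{\alpha(d+d_0)}-1}{\alpha},
\label{mean}\\
P(M_d\ge x)\le e^{-\lambda x},\qquad\text{\em where}\quad
\lambda=\frac{\alpha}{e^{\alpha(d+d_0)}-1},\label{tail}\\
e^{-\alpha(x+d^-)}\le P\Bigl(-\min_{n\ge0}S_n>x\Bigr)\le e^{-\alpha x}.
\label{minimum}
\end{gather}

By (\ref{brownian}), inequality (\ref{tail}) says that $M_d$ is stochastically
smaller than its Brownian analogue for drawdown $d+d_0$. The proof of the
Theorem is in Section~\ref{proofs}.

A remark in Section 2 of the arXiv version of \cite{Mei} adds that, in the upper
bound of (\ref{mean}), both suprema in (\ref{constants}) may be restricted to
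$|x|<d$. This is correct for $d^-$: we show that the restricted constant
$d^-(d)$ may replace $d^-$ in both (\ref{mean}) and (\ref{tail}). It is false
for $d^+$, by Example 2. The aim of that remark, an upper bound that is finite
for every $F$ and $d$, is achieved instead by
\begin{equation}\label{refined}
E[M_d]\le b_d\,\frac{e^{\alpha(d+d^-(d))}-1}{\alpha},\qquad
b_d=\sup_{0\le y<\min(d,{\rm es}_F)}
\frac{\alpha E[(X-y)^+]}{E[1-e^{-\alpha(X-y)^+}]}.
\end{equation}
We shall see that $b_d\le e^{\alpha d^+}$, so (\ref{refined}) also sharpens
(\ref{mean}).

\section{A few examples}

{\bf Example 1: Double exponential increments.} As in \cite{Mei}, let $X$ have
density $p\theta e^{-\theta x}$ on $x>0$ and $(1-p)\nu e^{\nu x}$ on $x<0$, with
$\theta/(\theta+\nu)<p<1$. Then $\alpha=p\nu-(1-p)\theta$, and lack of memory
gives
\[
b_d=e^{\alpha d^+}=1+\frac\alpha\theta,\qquad
e^{\alpha d^-(d)}=e^{\alpha d^-}=\frac{\nu}{\nu-\alpha}.
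\]
For this law (\ref{refined}) is an equality, as checked at the end of
Section~\ref{proofs}:
\[
E[M_d]=\frac{e^{\alpha(d+d_0)}-e^{\alpha d^+}}{\alpha}.
\]
The upper bound in (\ref{mean}) is therefore off by an amount independent of $d$.

\medskip\noindent
{\bf Example 2: A distant atom.} Let $X$ be uniform on $\{-1,1,100\}$ and let
$d=1$. Then $\tau$ is the time of the first negative step. On average two steps
precede it, each of mean $101/2$, so $E[M_1]=101$.

The number $u=e^\alpha$ solves $u+u^{-1}+u^{-100}=3$, whence $2<u<3$. Here
$d^-(1)=1$, and for $0<x<1$ we have
$E[e^{-\alpha(X-x)}\mid X\ge x]\ge 1/(2u)>1/6$. Restricting both suprema to
$|x|<1$ would thus make the upper bound in (\ref{mean}) smaller than
$(3\cdot3\cdot6-1)/\log2<77$, which is less than $E[M_1]$.

\medskip\noindent
{\bf Example 3: A heavy right tail.} Always $M_d\ge X_1$. If the right tail of
$F$ decays like a power, then no exponential variable dominates $M_d$, and
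$d^+=\infty$. The bound (\ref{refined}) on the mean remains finite.

\section{Miscellaneous}

{\bf Where the supermartingales come from.} This paragraph is motivation only.
For Brownian motion with running maximum $H$ and drawdown $D$, and for $a>1$,
It\^o's formula shows that
\[
e^{\alpha D}-\alpha H\qquad\text{and}\qquad
e^{\lambda H}(a-e^{\alpha D}),\quad\text{with }\lambda=\frac{\alpha}{a-1},
\]
are local martingales. With $a=e^{\alpha d}$ the second one vanishes at the first
drawdown of size $d$. A random walk differs in two ways. Its drawdown overshoots
$d$, which we offset by raising $a$ to $e^{\alpha(d+d^-)}$. Its maximum moves by
jumps, which we offset by lowering $\lambda$ to $\alpha/(ae^{\alpha d^+}-1)$.

\medskip\noindent
{\bf What the proof uses.} Besides optional stopping at bounded times and the
strong law of large numbers, we need only Ville's inequality \cite{Ville}: if
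$(Z_n)$ is a nonnegative supermartingale and $c>0$, then
$P(Z_n\ge c\text{ for some }n)\le E[Z_0]/c$.

\section{Supermartingales of the drawdown and the maximum}\label{proofs}

The definitions (\ref{constants}) give, whenever the constant involved is finite,
\begin{align}
P(X\ge x)&\le e^{\alpha d^+}E[e^{-\alpha(X-x)};\,X\ge x],&&x>0,\label{plus}\\
E[e^{\alpha(x-X)};\,X<x]&\le e^{\alpha d^-}P(X<x),&&x<0.\label{minus}
\end{align}
(For $x\ge{\rm es}_F$ and $x\le{\rm ei}_F$, respectively, these are trivial.) By
one-sided limits in $x$, (\ref{minus}) also holds at $x=0$, and it holds for
$x<0$ with $X\le x$ in place of $X<x$.

\medskip\noindent
{\bf One step.} If the current drawdown is $y\ge0$ and the next increment is $X$,
then the maximum rises by $R$ and the drawdown becomes $D$, where
\[
R=(X-y)^+,\qquad D=(y-X)^+ .
\]
One of $R,D$ is zero, so $e^{\alpha D}+e^{-\alpha R}=1+e^{\alpha(y-X)}$. Taking
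expectations,
\begin{equation}\label{identity}
E[e^{\alpha D}]=e^{\alpha y}+E[1-e^{-\alpha R}].
\end{equation}

\medskip\noindent
{\bf The lower bound in (\ref{mean}).} Since $1-e^{-\alpha R}\le\alpha R$ and
$E[R]<\infty$, (\ref{identity}) makes $e^{\alpha D_n}-\alpha H_n$ a
supermartingale, starting at $1$. Hence
\[
e^{\alpha d}P(\tau\le n)\le E[e^{\alpha D_{n\wedge\tau}}]
\le1+\alpha E[H_{n\wedge\tau}]\le1+\alpha E[M_d].
\]
Let $n\to\infty$.

\medskip\noindent
{\bf The tail bound (\ref{tail}) and the upper bound in (\ref{mean}).} Assume
$d_0<\infty$ and put $a=e^{\alpha(d+d^-)}$ and $b=e^{\alpha d^+}$, so that
$\lambda=\alpha/(ab-1)$. For $0\le y<d$ we claim that
\begin{gather}
E[a-e^{\alpha D};\,D\ge d]\ge0,\label{bottom}\\
(a-1)E[e^{\lambda R}-1]\le E[1-e^{-\alpha R}].\label{top}
\end{gather}
As $\{D\ge d\}=\{X\le y-d\}$, (\ref{bottom}) is (\ref{minus}) at $x=y-d$,
multiplied by $e^{\alpha d}$. For (\ref{top}), write (\ref{plus}) at $x=y+t$:
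\begin{equation}\label{rise}
P(R\ge t)\le b\,E[e^{-\alpha(R-t)};\,R\ge t],\qquad t>0.
\end{equation}
This stays true when $R$ is replaced by $R\wedge L$ for a constant $L>0$, so by
monotone convergence we may assume $R$ bounded. Multiply (\ref{rise}) by
$\lambda e^{\lambda t}$ and integrate over $t>0$:
\[
E[e^{\lambda R}-1]\le\frac{b\lambda}{\alpha+\lambda}\,
E[e^{\lambda R}-e^{-\alpha R}]=\frac1a\,E[e^{\lambda R}-e^{-\alpha R}].
\]
This rearranges to (\ref{top}).

Now $R>0$ forces $D=0$. Using this, then (\ref{bottom}) and (\ref{top}), and
finally (\ref{identity}),
\begin{align*}
E[e^{\lambda R}(a-e^{\alpha D});\,D<d]
&=E[a-e^{\alpha D};\,D<d]+(a-1)E[e^{\lambda R}-1]\\
&\le E[a-e^{\alpha D}]+E[1-e^{-\alpha R}]\\
&=a-e^{\alpha y}.
\end{align*}
In other words,
\[
Z_n=e^{\lambda H_n}(a-e^{\alpha D_n})\,{\bf 1}_{\{n<\tau\}}
\]
is a nonnegative supermartingale, with $Z_0=a-1$. The walk attains $M_d$ at some
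time $n<\tau$, and at that time $Z_n=(a-1)e^{\lambda M_d}$. Ville's inequality
with $c=(a-1)e^{\lambda x}$ gives (\ref{tail}). Integrating (\ref{tail}) over
$x>0$ gives $E[M_d]\le1/\lambda$, the upper bound in (\ref{mean}).

\medskip\noindent
{\bf The minimum, after Kingman and Ross.} Let $T=\inf\{n:S_n<-x\}$. Stopping the
martingale $e^{-\alpha S_n}$ at $T\wedge n$ gives
\[
1=\sum_{k=1}^nE[e^{-\alpha S_k};\,T=k]+E[e^{-\alpha S_n};\,T>n].
\]
The last term tends to $0$, since its integrand is at most $e^{\alpha x}$ and
$S_n\to\infty$ a.s. On $\{T\ge k\}$ put $z=-x-S_{k-1}\le0$. There $T=k$ means
$X_k<z$, and $e^{-\alpha S_k}=e^{\alpha x}e^{\alpha(z-X_k)}$. Conditioning on
the first $k-1$ steps and applying (\ref{minus}) at $z$ for the second inequality,
\[
e^{\alpha x}P(T=k)\le E[e^{-\alpha S_k};\,T=k]\le e^{\alpha(x+d^-)}P(T=k).
\]
Summing over $k$ yields (\ref{minimum}). The Theorem is proved.\hfill$\square$

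\bigskip\noindent
{\bf The refinements.} In the proofs of (\ref{mean}) and (\ref{tail}), $d^-$
entered only through (\ref{bottom}), which uses (\ref{minus}) only as
$x\downarrow y-d\in[-d,0)$. So $d^-(d)$ may replace $d^-$ there. This constant is
finite: if ${\rm ei}_F>-\infty$ it is at most $|{\rm ei}_F|$, and otherwise
$e^{\alpha d^-(d)}\le1/P(X\le-d)$.

Take now $a=e^{\alpha(d+d^-(d))}$. By the definition of $b_d$, we have
$E[1-e^{-\alpha R}]\ge\alpha E[R]/b_d$ for $0\le y<d$. Summing (\ref{identity})
over the steps up to $n\wedge\tau$, and then applying (\ref{bottom}) on each event
$\{\tau=k\}$, we get
\begin{equation}\label{sum}
1+\frac{\alpha}{b_d}E[H_{n\wedge\tau}]\le E[e^{\alpha D_{n\wedge\tau}}]
\le aP(\tau\le n)+e^{\alpha d}P(\tau>n).
\end{equation}
Letting $n\to\infty$ proves (\ref{refined}).

Integrating (\ref{rise}) over $t>0$ gives
$\alpha E[R]\le b\,E[1-e^{-\alpha R}]$, so $b_d\le e^{\alpha d^+}$. Also $b_d$ is
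always finite. If ${\rm es}_F<\infty$, then $d^+\le{\rm es}_F$. Otherwise the
ratio in (\ref{refined}) is at most
$\alpha E[X^+]/E[1-e^{-\alpha(X-d)^+}]<\infty$.

Finally, in Example 1 the ratio in (\ref{refined}) does not depend on $y$, and
(\ref{bottom}) is an equality. So the first inequality in (\ref{sum}) is an
equality and its middle term tends to $a$. This gives equality in
(\ref{refined}).

\end{document}
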